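\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\def\Si{\Sigma}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\na{\nabla}
\def\ov{\overline}
\def\R{\mathbb{R}}
\def\cS{\mathcal{S}}
\def\Vol{\mathrm{Vol}}
\let\<\langle
\let\>\rangle
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\it #1:} }{\hfill$\square$\par\medskip}

\begin{document}

\title[On the spinorial Yamabe equation]{On the spinorial Yamabe equation on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a connected compact Riemannian spin manifold of dimension $n\geq2$ with non-empty boundary. We prove that the critical equation
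\[
D\psi=|\psi|^{\frac{2}{n-1}}\psi
\]
has a non-trivial solution under the chiral bag boundary condition whenever $n\leq4$ or $M$ is locally conformally flat. Nothing is assumed on the topology, on the shape of the boundary or on the mass. The proof replaces minimization by a min-max over families parametrized by $M$. It rests on a positive mass theorem for the chiral bag condition at interior points.
\end{abstract}

\maketitle


\section{Introduction}

On a closed Riemannian spin manifold $(M^n,g,\sigma)$, the role of the Yamabe constant is played by the infimum of $\lambda_1^+(\ov g)\Vol(M,\ov g)^{1/n}$ over the conformal class of $g$, where $\lambda_1^+$ is the first positive eigenvalue of the Dirac operator $D$. This number never exceeds its value $\frac n2\omega_n^{1/n}$ on the round sphere, whose volume we denote by $\omega_n$ \cite{AGHM}. When it is strictly smaller, Ammann \cite{Am} obtains a non-trivial solution of the spinorial Yamabe equation $D\psi=|\psi|^{2/(n-1)}\psi$. Ammann, Humbert and Morel \cite{AHM} proved the strict inequality for locally conformally flat manifolds whose Dirac operator is invertible and whose mass endomorphism has a positive eigenvalue. In Schoen's solution of the Yamabe problem \cite{Sc}, the corresponding condition is supplied by the positive mass theorem. For the Dirac operator it is a real restriction, since the mass endomorphism may vanish identically. We refer to \cite{WX} for a recent account of the closed case.

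On manifolds with boundary, Raulot \cite{R1} introduced the analogous invariant for the chiral bag conditions $\mathbb B^\pm=\frac12(\mathrm{Id}\pm\nu\cdot\Ga)$, where $\nu$ is the inner unit normal and $\Ga$ a chirality operator. He proved that
\begin{equation}\label{raulot}
\lambda_{\min}(M,\pa M)\leq\frac n2\Big(\frac{\omega_n}{2}\Big)^{\frac1n}.
\end{equation}
The Euler--Lagrange equation of this invariant is the boundary problem
\begin{equation}\label{main-eq}
\left\{
\begin{array}{ll}
D\psi=\pm|\psi|^{\frac{2}{n-1}}\psi & \quad\text{on } M,\\
\mathbb B(\psi_{|\pa M})=0 & \quad\text{along }\pa M,
\end{array}\right.
\end{equation}
where $\mathbb B$ is $\mathbb B^+$ or $\mathbb B^-$. To solve it by minimization one needs (\ref{raulot}) to be strict. This was obtained in \cite{R2} when some boundary point has a conformally flat neighbourhood with umbilic boundary and the chiral mass operator at that point is not zero. Sharp lower bounds for the energy of solutions are given in \cite{Zh}, and related nonlinear boundary problems are studied in \cite{DL} and \cite{Tr}. To our knowledge, it was not known whether (\ref{main-eq}) is solvable even on every bounded smooth domain of $\R^3$.

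In this paper we solve (\ref{main-eq}) without deciding whether (\ref{raulot}) is strict. In odd dimensions we use the doubled spinor bundle, which carries a chirality operator (see Section~\ref{cbbc}).

\begin{theorem}\label{main}
Let $(M^n,g,\sigma)$ be a connected compact Riemannian spin manifold with non-empty smooth boundary, $n\geq2$. Assume that $n\leq4$ or that $g$ is locally conformally flat. Then, for each sign and each of the two chiral bag conditions, Problem~(\ref{main-eq}) has a solution $\psi\in C^1(M)$, smooth outside its zero set, such that
\begin{equation}\label{bound}
0<\int_M|\psi|^{\frac{2n}{n-1}}dv(g)<\Big(\frac n2\Big)^n\omega_n .
\end{equation}
If $n\leq4$, it can be chosen so that the linear problem $D\xi=\pm\lambda|\psi|^{2/(n-1)}\xi$, $\mathbb B(\xi_{|\pa M})=0$, has no eigenvalue $\lambda\in(0,1)$.
\end{theorem}

Local conformal flatness means here that every point has a neighbourhood which embeds conformally in $\R^n$; the boundary need not be umbilic. The last assertion says that for $n\leq4$ every conformal class contains a metric $|\psi|^{4/(n-1)}g$, possibly degenerate at the zeros of $\psi$, whose first eigenvalue of the chosen sign has an eigenspinor of constant length. A special case of the theorem is the following.

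\begin{corollary}
Problem~(\ref{main-eq}) has a non-trivial solution on every bounded smooth domain of $\R^n$, $n\geq2$.
\end{corollary}

For $n=3$ this is the critical massless Dirac equation for four-component spinors with the MIT bag condition. For $n=2$, Theorem~\ref{main} produces free boundary surfaces of constant mean curvature in every conformal class (Section~\ref{surfaces}).

The proof has five steps. In Section~\ref{cbbc} we show that the chiral bag condition has a positive mass at every \emph{interior} point, with no curvature assumption. In Section~\ref{vc} we set up a min-max scheme which retains a spectral form of the Morse index. In Section~\ref{hemi} we prove an inequality for solutions on the hemisphere whose energy lies strictly between those of the Killing spinors of the hemisphere and of the sphere. It is used in Section~\ref{blow} to show that our min-max sequences cannot blow up in this range. Finally, in Section~\ref{estimate}, we let a concentrated round metric travel over $M$. When it is centred on $\pa M$ it has nearly the energy of the hemisphere, and the positive mass keeps it strictly below the energy of the sphere everywhere. Since $M$ does not retract onto $\pa M$, a solution must exist.

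The topological idea goes back to Coron \cite{Co} and Bahri--Coron \cite{BC}, and the use of Morse index bounds in min-max problems to Lazer and Solimini \cite{LS}, among others. In the scalar theory one works with positive functions, so that all bubbles are known. There is no such classification for spinors beyond the lowest energy level \cite{BMW}, and Sections~\ref{hemi} and~\ref{blow} replace it. Our argument leaves open the case of metrics which are not locally conformally flat in dimensions $n\geq5$ (see Remark~\ref{limit}).


\section{The chiral bag condition and its positive mass}\label{cbbc}

Until the end of Section~\ref{blow}, the metric and the dimension $n\geq2$ are arbitrary. We put
\[
p=\frac{2n}{n-1},\qquad q=\frac{2n}{n+1},\qquad \La=\Big(\frac n2\Big)^n\omega_n,
\]
so that $\frac1p+\frac1q=1$ and $\frac1q=\frac1p+\frac1n$. Volume elements are usually omitted.

If $n$ is even, $\Si$ is the complex spinor bundle and $\Ga$ is plus or minus the complex volume element. If $n$ is odd, $\Si$ is the sum of two copies of the spinor bundle, with $X\cdot(\psi_1,\psi_2)=(X\cdot\psi_1,-X\cdot\psi_2)$ and $\Ga(\psi_1,\psi_2)=\pm(\psi_2,\psi_1)$. We regard $\Si$ as a real bundle and write $\<\,,\>$ for the real part of the Hermitian product. In both cases $\Ga$ is a parallel symmetric involution which anticommutes with Clifford multiplication by vectors. Its eigenbundles $\Si^\pm$ have real rank
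\[
N=2^{\lceil n/2\rceil}.
\]
Along $\pa M$, the symmetric involution $\nu\cdot\Ga$ commutes with tangent vectors and anticommutes with $\nu$. Hence its eigenbundles also have real rank $N$.

We call a spinor field \emph{admissible} if $\nu\cdot\Ga\psi=\psi$ along $\pa M$. Replacing $\Ga$ by $-\Ga$ exchanges the two boundary conditions, and replacing $\psi$ by $\Ga\psi$ changes both the boundary condition and the sign in (\ref{main-eq}). It is therefore enough to find an admissible solution of
\begin{equation}\label{eq}
D\psi=|\psi|^{p-2}\psi .
\end{equation}
Its \emph{energy} is $\int|\psi|^p$.

Green's formula reads
\begin{equation}\label{green}
\int_M\<D\psi,\xi\>-\int_M\<\psi,D\xi\>=-\int_{\pa M}\<\nu\cdot\psi,\xi\>.
\end{equation}
Taking $\xi=\Ga\psi$ with $\psi$ admissible, we get
\begin{equation}\label{key}
2\int_M\<D\psi,\Ga\psi\>=\int_{\pa M}|\psi|^2 .
\end{equation}
The chiral bag condition is a self-adjoint local elliptic condition \cite{FS,HMR}. So for $1<r<\infty$ the operator $D$, from admissible fields in $W^{1,r}$ to $L^r$, is Fredholm of index zero with smooth kernel. By (\ref{key}), an element of the kernel vanishes on $\pa M$. Its extension by zero to a larger manifold is harmonic, hence zero by unique continuation. Thus $D$ is invertible (see also \cite{CJSZ}), and there is $C_0>0$ such that
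\begin{equation}\label{ell}
\|\xi\|_p+\|\na\xi\|_q\leq C_0\|D\xi\|_q
\end{equation}
for all admissible $\xi\in W^{1,q}$. The inverse $G:L^q\to L^p$ is symmetric, and we set
\[
Q(\phi)=\int_M\<G\phi,\phi\>.
\]
If $g$ is replaced by $e^{2\alpha}g$, the substitutions $\psi\mapsto e^{-(n-1)\alpha/2}\psi$ and $\phi\mapsto e^{-(n+1)\alpha/2}\phi$ preserve admissibility, the relation $D\psi=\phi$, the norms $\|\psi\|_p$ and $\|\phi\|_q$, and $\int\<\psi,\phi\>$.

Weak solutions of (\ref{eq}) are regular, by the following standard argument. Write $|\psi|^{p-2}=V'+V''$ with $\|V'\|_n$ small and $V''$ bounded. For any given $r\in[p,\infty)$ we may assume that $GV'$ is a contraction of $L^p$ and of $L^r$. Iterating the identity $(1-GV')\psi=G(V''\psi)$ gives $\psi\in L^r$ for all $r<\infty$. By the $L^r$ and Schauder estimates, $\psi$ is $C^1$, and it is smooth where it does not vanish. The same argument applies on $\mathbb S^n$.

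We can now state the positive mass theorem, in a form which is uniform up to the boundary.

\begin{proposition}\label{mass}
There is a constant $C$ with the following property. Let $x\in M$ with $t=d(x,\pa M)>0$, and let $\chi_0\in\Si_x$ be a unit spinor. Then there is a smooth harmonic spinor $h$ on $M$ with $h(x)=\chi_0$ and $|h|+t|\na h|\leq C$, such that every bounded section $\phi$ of $\Si^+$ satisfies
\begin{equation}\label{pm}
Q(\phi)=\frac12\int_{\pa M}|G\phi|^2\geq\frac{1}{C\,t^{n-1}}\Big(\int_M\<\phi,h\>\Big)^2 .
\end{equation}
\end{proposition}

\begin{pf}
The equality is (\ref{key}) for $\psi=G\phi$, because $\Ga\phi=\phi$. If $h$ is harmonic, (\ref{green}) gives $\int_M\<\phi,h\>=-\int_{\pa M}\<\nu\cdot G\phi,h\>$. By the Cauchy--Schwarz inequality, it suffices to find a harmonic $h$ with
\begin{equation}\label{harm}
h(x)=\chi_0,\qquad |h|+t|\na h|\leq C,\qquad\int_{\pa M}|h|^2\leq Ct^{n-1}.
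\end{equation}
Attach a collar to $M$ and extend the metric, to obtain a compact spin manifold $M'$ containing $M$ in its interior. Let $G'(y,z)$ be the Green kernel of $M'$ for the chiral bag condition. In the interior it is the kernel of a classical pseudodifferential operator of order $-1$, with leading term $-\omega_{n-1}^{-1}|y-z|^{-n}(y-z)\cdot$ in normal coordinates. Hence on compact subsets of the interior we have $|G'|\leq Cd^{1-n}$ and $|\na_yG'|\leq Cd^{-n}$, where $d=d(y,z)$. For small $d$, the map $G'(y,z)$ is invertible and its inverse has norm at most $Cd^{n-1}$.

Suppose that $t\leq t_0$ with $t_0$ small. Let $z\in M'\setminus M$ be the mirror image of $x$ on the normal geodesic through $x$, and put $h=G'(\cdot,z)G'(x,z)^{-1}\chi_0$. Since $d(y,z)\geq c\,(t+d(y,x))$ for $y\in M$, the pointwise bounds in (\ref{harm}) hold, and
\[
\int_{\pa M}|h|^2\leq Ct^{2n-2}\int_0^\infty(t+s)^{2-2n}s^{n-2}ds\leq Ct^{n-1}.
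\]

Now let $x$ be any interior point. Suppose that $\xi\in\Si_x$ is orthogonal to the value at $x$ of every smooth harmonic spinor on $M$. By the symmetry of $G'$, the field $G'(\cdot,x)\xi$ vanishes on $M'\setminus M$. By unique continuation it vanishes on $M'\setminus\{x\}$, which forces $\xi=0$. So some finite dimensional space of harmonic spinors surjects onto $\Si_x$, and hence onto the nearby fibres. Covering the compact set $\{t\geq t_0\}$ by finitely many such neighbourhoods gives (\ref{harm}) there.
\end{pf}

\begin{remark}
{\rm Suppose that $g$ is flat near $x$, and let $\phi$ tend to a point mass at $x$. Then (\ref{pm}) says that the mass endomorphism at $x$, that is, the constant term of the Green kernel, is positive definite on $\Si^+_x$. The mass operator of \cite{R2} is a different object, attached to boundary points. In the plane, boundary norms of harmonic spinors enter in a related way in the variational principle of \cite{ABLO}.}
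\end{remark}


\section{Variational characterization}\label{vc}

A \emph{weight} is a non-negative function $V\in L^n(M)$. It stands for the generalized metric $V^2g$. By H\"older's inequality,
\[
K_V=V^{1/2}GV^{1/2}
\]
is a bounded self-adjoint operator on $L^2(\Si)$, and
\[
\|K_V-K_{V'}\|\leq C_0\big(\|V\|_n^{1/2}+\|V'\|_n^{1/2}\big)\|V-V'\|_n^{1/2}.
\]
It is compact for bounded $V$, hence for all $V$. We define
\[
\mu(V)=\sup_{\dim_{\R}F=N}\ \min_{f\in F,\ \|f\|_2=1}(K_Vf,f),
\]
where $F$ runs over real subspaces of $L^2(\Si)$. When it is positive, $\mu(V)$ is the $N$-th largest eigenvalue of $K_V$, counted with real multiplicity. The function $\mu$ is homogeneous of degree one and uniformly continuous on bounded sets. Both $\mu(V)$ and $\|V\|_n$ are unchanged when $(g,V)$ is replaced by $(e^{2\alpha}g,e^{-\alpha}V)$.

Let $\cS_q$ and $\cS_2$ be the unit spheres of $L^q(\Si)$ and $L^2(\Si)$. If $\|V\|_n=1$ and $f\in\cS_2$, then $\|V^{1/2}f\|_q\leq1$. Therefore
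\begin{equation}\label{down}
Q\Big(\frac{V^{1/2}f}{\|V^{1/2}f\|_q}\Big)\geq(K_Vf,f)\qquad\text{whenever }(K_Vf,f)>0 .
\end{equation}
Conversely, to $\phi\in\cS_q$ we associate
\[
V_\phi=|\phi|^{2-q},\qquad f_\phi=|\phi|^{\frac q2-1}\phi .
\]
Then $\|V_\phi\|_n=1$, $f_\phi\in\cS_2$, $\phi=V_\phi^{1/2}f_\phi$ and $Q(\phi)=(K_{V_\phi}f_\phi,f_\phi)$. The map $\phi\mapsto f_\phi$ is continuous and $\phi\mapsto V_\phi$ is uniformly continuous.

In low dimensions we divide by a group of symmetries. Let $H=U(1)$ if $n=2$, $H=Sp(1)$ if $n=3$ or $4$, and $H=\{1\}$ if $n\geq5$. Here $Sp(1)$ acts through the parallel quaternionic structure of $\Si$, which commutes with Clifford multiplication and with $\Ga$ in these two dimensions. All the above constructions are $H$-equivariant. If $n\leq4$, every eigenspace of $K_V$ has real dimension at least $N$, so that $\mu(V)$ is the top of the spectrum.

\begin{lemma}\label{conn}
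If $0<\kappa<\mu(V)$, the space $\{f\in\cS_2:(K_Vf,f)>\kappa\}/H$ is $(n-1)$-connected.
\end{lemma}

\begin{pf}
Let $L$ be the sum of the eigenspaces of $K_V$ with eigenvalue greater than $\kappa$, so that $N\leq\dim L<\infty$. The operator $K_V-\kappa$ is positive on $L$ and non-positive on $L^\perp$. Shrinking the component in $L^\perp$ and normalizing is thus an equivariant deformation retraction onto the unit sphere of $L$. The quotient of this sphere by $H$ is a complex projective space if $n=2$ and a quaternionic projective space if $n=3,4$. If $n\geq5$ it is a sphere of dimension at least $N-1\geq n$.
\end{pf}

\begin{lemma}\label{lift}
Let $(V_x)_{x\in M}$ be a continuous family of weights, and let $\kappa:M\to(0,\infty)$ and $f:M\to\cS_2/H$ be continuous. Let $O$ be the set of points where
\begin{equation}\label{above}
(K_{V_x}f(x),f(x))>\kappa(x),
\end{equation}
and let $A\subset O$ be compact. If $\mu(V_x)>\kappa(x)$ for all $x\notin O$, then there is a continuous map $f':M\to\cS_2/H$ which agrees with $f$ on $A$ and satisfies (\ref{above}) on all of $M$.
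\end{lemma}

\begin{pf}
Dividing $V_x$ by $\kappa(x)$, we may assume that $\kappa=1$. Write $K_x=K_{V_x}$. For small $\tau>0$ the open sets
\[
O_1=\{(K_xf(x),f(x))>1+2n\tau\},\qquad O_2=\{\mu(V_x)>1+2n\tau\}\setminus A
\]
cover $M$. Triangulate $M$ so finely that each closed simplex lies in $O_1$ or in $O_2$, and that $\|K_x-K_z\|<\tau$ for $x,z$ in the same simplex. Put $f'=f$ on the simplices contained in $O_1$. They cover $A$.

We define $f'$ on the other simplices by induction, so that $(K_xf',f')>1+2(n-j)\tau$ on the $j$-skeleton. This is possible at the vertices by the definition of $O_2$. Let $z$ be a point of a remaining $j$-simplex, $j\geq1$. The boundary of this simplex is mapped into
\[
\{f\in\cS_2:(K_zf,f)>1+(2n-2j+1)\tau\}/H .
\]
Since $z\in O_2$ and $j\leq n$, Lemma~\ref{conn} extends $f'$ over the simplex with values in this set. The required inequality follows from $\|K_x-K_z\|<\tau$.
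\end{pf}

\begin{definition}
A tame sequence of energy $E>0$ is a sequence of admissible fields $\psi_i\in W^{1,q}$ such that
\[
\big\|D\psi_i-|\psi_i|^{p-2}\psi_i\big\|_q\to0,\qquad\int_M|\psi_i|^p\to E,\qquad\limsup_{i\to\infty}\mu(|\psi_i|^{p-2})\leq1 .
\]
A tame solution is a non-zero admissible solution $\psi\in W^{1,q}$ of (\ref{eq}) with $\mu(|\psi|^{p-2})\leq1$.
\end{definition}

If $\xi\neq0$ is admissible and $D\xi=\lambda V\xi$, then $V^{1/2}\xi$ is an eigenvector of $K_V$ with eigenvalue $1/\lambda$. Theorem~\ref{main} thus follows from the existence of a tame solution of energy less than $\La$.

We put $\kappa_0=\sup_{\cS_q}Q\in(0,C_0]$. The next proposition gives two sources of tame sequences.

\begin{proposition}\label{minmax}
{\rm (a)} If $\phi_i\in\cS_q$ and $Q(\phi_i)\to\kappa_0$, then $\kappa_0^{-(n+1)/2}G\phi_i$ is a tame sequence of energy $\kappa_0^{-n}$.

{\rm (b)} Let $\gamma_0:M\to\cS_q/H$ be continuous. Let $\kappa_*$ be the supremum of $\min_MQ\circ\gamma$ over all continuous $\gamma:M\to\cS_q/H$ which agree with $\gamma_0$ on $\pa M$. If
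\[
0<\kappa_*<\min_{\pa M}Q\circ\gamma_0,
\]
then there is a tame sequence of energy $\kappa_*^{-n}$.
\end{proposition}

\begin{pf}
For $\phi\in\cS_q$ with $Q(\phi)>0$, put
\[
e(\phi)=\|G\phi\|_p-Q(\phi)\in[0,C_0],\qquad T\phi=\|G\phi\|_p^{1-p}\,|G\phi|^{p-2}G\phi\in\cS_q .
\]
Suppose first that a sequence in $\cS_q$ satisfies
\begin{equation}\label{ps}
Q(\phi_i)\to\kappa>0,\qquad e(\phi_i)\to0,\qquad\limsup\mu(V_{\phi_i})\leq\kappa .
\end{equation}
Pairing with $G\phi_i/\|G\phi_i\|_p$ shows that $\|\phi_i+T\phi_i\|_q\to2$. By uniform convexity, $\phi_i-T\phi_i\to0$ in $L^q$. For $\psi_i=\kappa^{-(n+1)/2}G\phi_i$ this gives $D\psi_i-|\psi_i|^{p-2}\psi_i\to0$ in $L^q$, $\int|\psi_i|^p\to\kappa^{-n}$, and $|\psi_i|^{p-2}-\kappa^{-1}V_{\phi_i}\to0$ in $L^n$. So $(\psi_i)$ is tame, and it is enough to establish (\ref{ps}).

For $\theta\in[0,1]$ let $s=\theta e(\phi)/(2C_0)\leq\frac12$, and let $R_\theta\phi$ be the normalization of $\phi+sT\phi$ in $L^q$. We have
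\[
Q(\phi+sT\phi)\geq Q(\phi)+2s\|G\phi\|_p-C_0s^2\geq(1+s)^2Q(\phi)+s\,e(\phi),
\]
and $1-s\leq\|\phi+sT\phi\|_q\leq1+s$. Hence
\begin{equation}\label{deform}
Q(R_\theta\phi)\geq Q(\phi)+\frac{\theta\,e(\phi)^2}{5C_0},\qquad\|R_\theta\phi-\phi\|_q\leq\frac{e(\phi)}{C_0}.
\end{equation}
In case (a), this gives $e(\phi_i)\to0$, while $\mu(V_{\phi_i})\leq\kappa_0$ by (\ref{down}).

In case (b), suppose that no sequence satisfies (\ref{ps}) with $\kappa=\kappa_*$. Then there is $\eta\in(0,\kappa_*)$ such that
\[
|Q(\phi)-\kappa_*|\leq\eta\ \text{ and }\ e(\phi)\leq\eta\quad\Longrightarrow\quad\mu(V_\phi)>\kappa_*+\eta .
\]
Choose $\tau\in(0,\eta)$ such that $\tau^2<5C_0\eta$, and such that $|\mu(V_\phi)-\mu(V_{\phi'})|<\eta$ when $\|\phi-\phi'\|_q\leq\tau/C_0$. Take a competitor $\gamma$ with $Q\circ\gamma>\kappa_*-\tau^2/(5C_0)$. Let $\theta:M\to[0,1]$ be continuous, equal to $0$ on $\pa M$ and to $1$ where $Q\circ\gamma\leq\kappa_*$. Put $\gamma'(x)=R_{\theta(x)}\gamma(x)$.

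If $Q(\gamma'(x))\leq\kappa_*$, then (\ref{deform}) gives $Q(\gamma(x))\leq\kappa_*$, hence $\theta(x)=1$ and $e(\gamma(x))<\tau$. It follows that $\mu(V_{\gamma(x)})>\kappa_*+\eta$, and so $\mu(V_{\gamma'(x)})>\kappa_*$. We may therefore apply Lemma~\ref{lift} to $V_{\gamma'(x)}$ and $f_{\gamma'(x)}$, with $\kappa=\kappa_*$ and $A=\pa M$. By (\ref{down}) we obtain a competitor on which $Q>\kappa_*$ everywhere. This contradicts the definition of $\kappa_*$.
\end{pf}


\section{The case of the hemisphere}\label{hemi}

By stereographic projection we work on $\R^n$ and on $\R^n_+=\{y_n\geq0\}$, with $\Delta=\sum_j\pa_j^2$. For $\eps>0$ and $r=|y|$ let
\begin{equation}\label{model}
W_\eps(r)=\frac{n\eps}{\eps^2+r^2},\qquad U_\eps(r)=\frac{\eps^{(n+1)/2}}{(\eps^2+r^2)^{n/2}}.
\end{equation}
The metric $W_\eps^2|dy|^2$ is round of radius $n/2$, so that $\int_{\R^n}W_\eps^n=\La$. We also have
\begin{equation}\label{ode}
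W_\eps^{-1}\na U_\eps=-\eps^{-1}U_\eps\,y,\qquad-\mathrm{div}(W_\eps^{-1}\na U_\eps)=W_\eps U_\eps .
\end{equation}
The lower bound in the next proposition is the inequality of Hijazi and B\"ar \cite{Hi,Ba} (see also \cite{Is,BMW}). The second assertion is the one which will rule out blow-up.

\begin{proposition}\label{liouville}
Let $\psi\in L^p(\R^n)$ be a non-zero weak solution of (\ref{eq}) of energy $E$, and let $V=|\psi|^{p-2}$. Then $V$ is continuous and $E\geq\La$. If $\La<E<2\La$, there is a Lipschitz function $u$ with compact support in $\{V>0\}$ such that
\begin{equation}\label{unstable}
\int V^{-1}|\na u|^2<\int Vu^2 .
\end{equation}
The same holds on $\R^n_+$ for admissible solutions in $L^p\cap W^{1,q}_{\rm loc}$, with $\La$ replaced by $\La/2$.
\end{proposition}

\begin{pf}
Transfer $\psi$ to $\mathbb S^n$. Since $q<n$, a point has zero $W^{1,q}$-capacity, so we get a weak solution on the whole sphere, which is $C^1$. Hence $V$ is continuous and $V=O(|y|^{-2})$ at infinity.

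On $\{V>0\}$ consider the metric $\ov g=V^2|dy|^2$. The field $\ov\psi=V^{-(n-1)/2}\psi$ has length one and satisfies $D_{\ov g}\ov\psi=\ov\psi$. Put $P_X=\ov\na_X\ov\psi+\frac1nX\cdot\ov\psi$. The Schr\"odinger--Lichnerowicz formula gives $1=|P|^2+\frac1n+\frac14\ov R$, where $\ov R$ is the scalar curvature of $\ov g$. Thus
\begin{equation}\label{scal}
\ov R=\frac{4(n-1)}{n}-4|P|^2 .
\end{equation}
On the other hand, $\ov RV^2=-2(n-1)\Delta\log V-(n-1)(n-2)|\na\log V|^2$. For $U=V^{n/2}$ this reads
\[
-\mathrm{div}(V^{-1}\na U)=\frac{n\ov R}{4(n-1)}VU=\Big(1-\frac{n}{n-1}|P|^2\Big)VU .
\]
For $\tau>0$ the function $u_\tau=(U-\tau)_+$ has compact support in $\{V>0\}$. Multiplying by it and integrating, we find
\[
\int V^{-1}|\na u_\tau|^2-\int Vu_\tau^2=\tau\int Vu_\tau-\frac{n}{n-1}\int|P|^2VUu_\tau .
\]
As $\tau\to0$, the first term on the right tends to $0$ by dominated convergence, because $\tau Vu_\tau\leq V^{n+1}$. The last integral increases, and its limit is positive unless $P\equiv0$. So (\ref{unstable}) holds for small $\tau$ if $P\not\equiv0$. It remains to show that $E\geq\La$, and that $P\equiv0$ is impossible when $\La<E<2\La$.

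Let $n\geq3$ and $v=V^{(n-2)/2}$. By (\ref{scal}), $-\frac{4(n-1)}{n-2}\Delta v\leq\frac{4(n-1)}{n}V^2v$ on $\{V>0\}$. Multiply by $(v-\tau)_+$, apply the sharp Sobolev inequality and let $\tau\to0$. This gives $n(n-1)\omega_n^{2/n}E^{(n-2)/n}\leq\frac{4(n-1)}nE$, that is, $E\geq\La$. If $P\equiv0$, then $\ov\psi$ is a Killing spinor and $\ov g$ is Einstein. On a component of $\{V>0\}$ the Hessian of $1/V$ is then a multiple of the identity, so $1/V=a|y|^2+b\cdot y+c$. As $V$ cannot tend to zero at a finite point of its closure, this component is $\R^n$. By (\ref{scal}), $V$ is a translate of some $W_\eps$, and $E=\La$.

Let $n=2$, so that $\La=4\pi$. The solution is smooth on $\mathbb S^2$ and has finitely many zeros, of finite orders $m_j$. At these points $\ov g$ has cone angles $2\pi(1+2m_j)$ (see \cite{Am}). The Gauss--Bonnet formula and (\ref{scal}) give
\[
E-2\int|P|^2dv(\ov g)=4\pi\Big(1+\sum_jm_j\Big).
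\]
Hence $E\geq\La$, and $E$ is a multiple of $\La$ if $P\equiv0$.

Finally, an admissible solution on $\R^n_+$ extends to a solution on $\R^n$ of twice the energy by $\psi(y',-y_n)=e_n\cdot\Ga\psi(y',y_n)$. The functions $V$ and $u_\tau$ are then even in $y_n$, and the last assertion follows.
\end{pf}


\section{Trivialization and blow-up at the boundary}\label{blow}

Let $x_i\in\pa M$ and $r_i\to0$. By \emph{rescaling at} $(x_i,r_i)$ we mean passing to the metric $r_i^{-2}g$, transforming spinors and weights by the conformal rules given above, and using Fermi coordinates of this metric at $x_i$. As in \cite{R1}, we trivialize $\Si$ by lifting an orthonormal frame whose last vector is $\pa_n$ and which tends to the coordinate frame. In this trivialization $\Ga$ and the boundary condition are those of $\R^n_+$. The metric and the coefficients of the Dirac operator converge to the Euclidean ones on compact sets. Inequality (\ref{ell}) is scale invariant, so it holds with the same constant.

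The next lemma turns a single scalar function into an $N$-dimensional space of test spinors.

\begin{lemma}\label{scalar}
Let $V_i$ be weights whose rescalings at $(x_i,r_i)$ converge in $L^n_{\rm loc}(\R^n_+)$ to a continuous function $V$. Let $u$ be a Lipschitz function with compact support in $\{V>0\}$ such that
\[
\int_{\R^n_+}Vu^2=1,\qquad\int_{\R^n_+}V^{-1}|\na u|^2=\lambda^2,\qquad\lambda>0 .
\]
Then $\liminf\mu(V_i)\geq1/\lambda$.
\end{lemma}

\begin{pf}
We work in the rescaled metrics and write $D_i$, $Q_i$ for the corresponding objects. Let $\chi$ be a constant unit spinor with $e_n\cdot\Ga\chi=\chi$, and put
\[
a=\lambda Vu,\qquad\phi=a\chi+\na u\cdot\chi,\qquad f=V^{-1/2}\phi .
\]
We claim that $Q_i(\phi)\to2\int au=2\lambda$. Let $w\in C_c^\infty(\R^n)$ be even in $y_n$. Its gradient is tangent to $\pa\R^n_+$, so $\xi=u\chi-\na w\cdot\chi$ is admissible. We have $D_i\xi\to(\Delta w)\chi+\na u\cdot\chi$ in $L^q$, and
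\[
Q_i(D_i\xi)=\int\<\xi,D_i\xi\>\longrightarrow\int_{\R^n_+}\big(u\Delta w-\<\na u,\na w\>\big)=2\int_{\R^n_+}u\Delta w .
\]
There is no non-zero harmonic function in $L^p(\R^n)$, so the functions $\Delta w$ are dense in $L^q(\R^n_+)$. The forms $Q_i$ are uniformly bounded on $L^q$. The claim follows by letting $\Delta w$ tend to $a$.

Since $f$ is bounded with compact support, $V_i^{1/2}f\to\phi$ in $L^q$. Hence $(K_{V_i}f,f)\to2\lambda$, while $\|f\|_2^2\to2\lambda^2$. These limits are uniform in $\chi$, and $f$ depends linearly on $\chi$, which ranges over the unit sphere of an $N$-dimensional space.
\end{pf}

\begin{remark}
{\rm Proposition~\ref{liouville} and Lemma~\ref{scalar} together bound Dirac eigenvalues from above by the scalar curvature. For smooth metrics conformal to the round one, bounds of this kind were obtained with twistor spinors by Qiu, Shi and Wu \cite{QSW}.}
\end{remark}

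From now on we write
\[
\kappa_1=(\La/2)^{-1/n},\qquad\kappa_2=\La^{-1/n}<\kappa_1 .
\]
The first and last steps below follow the usual blow-up analysis of \cite{St} and \cite{Is}.

\begin{proposition}\label{compact}
Assume that there is no tame solution of energy less than $\La$. Then $\kappa_0\leq\kappa_1$, and every tame sequence $(\psi_i)$ of energy $E<\La$ has $E=\La/2$. Moreover, a subsequence of the measures $|\psi_i|^pdv(g)$ converges to a point mass on $\pa M$.
\end{proposition}

\begin{pf}
We pass to subsequences without comment.

{\it Step 1.} Fix a small $\delta_0\in(0,E)$, and choose $x_i$, $r_i$ such that
\[
\int_{B(x_i,r_i)}|\psi_i|^p=\max_{x\in M}\int_{B(x,r_i)}|\psi_i|^p=\delta_0 .
\]
If $r_i$ stays away from $0$, we do not rescale. If $r_i\to0$ and $d(x_i,\pa M)/r_i\to\infty$, we rescale in normal coordinates at $x_i$. In the remaining case we rescale by $r_i$ at the boundary point $\ov x_i$ nearest to $x_i$.

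By (\ref{ell}), the fields $\psi_i$ converge weakly in $W^{1,q}_{\rm loc}$, strongly in $L^q_{\rm loc}$ and almost everywhere. The limit $\psi$ solves (\ref{eq}) on $M$, $\R^n$ or $\R^n_+$ respectively, it is admissible, and its energy $E'$ is at most $E$. Let $\zeta$ be a cut-off function whose support is so small that it carries at most $\delta_0$ of the energy of each $\psi_i$. By (\ref{ell}) and H\"older's inequality,
\begin{align*}
\|\zeta(\psi_i-\psi)\|_p&\leq C_0\big\|\zeta\big(|\psi_i|^{p-2}\psi_i-|\psi|^{p-2}\psi\big)\big\|_q+o(1)\\
&\leq C\delta_0^{1/n}\|\zeta(\psi_i-\psi)\|_p+o(1).
\end{align*}
For $\delta_0$ small, the convergence is therefore strong in $L^p_{\rm loc}$, and $\psi\neq0$. In the first case $\psi$ would be a tame solution of energy $E$, contrary to our assumption. The second case contradicts Proposition~\ref{liouville}, since $E'<\La$. So $\psi$ lives on $\R^n_+$ and $\La/2\leq E'\leq E$.

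In particular there is no tame sequence of energy less than $\La/2$. By Proposition~\ref{minmax}(a), $\kappa_0\leq\kappa_1$.

{\it Step 2.} Suppose that $E'>\La/2$. Then Proposition~\ref{liouville} provides a function satisfying (\ref{unstable}), and Lemma~\ref{scalar} gives $\liminf\mu(|\psi_i|^{p-2})>1$. This contradicts tameness, so $E'=\La/2$.

{\it Step 3.} Let $\ell_i\to\infty$ so slowly that $\ell_ir_i\to0$ and that the energies of $\psi_i$ in $B(\ov x_i,\ell_ir_i)$ and in $B(\ov x_i,2\ell_ir_i)$ both tend to $E'$. Let $\zeta_i:M\to[0,1]$ vanish on the first ball and equal $1$ outside the second, with $\|\na\zeta_i\|_n\leq C$. By H\"older's inequality $\na\zeta_i\cdot\psi_i\to0$ in $L^q$. Hence $\phi_i=D(\zeta_i\psi_i)$ satisfies $Q(\phi_i)\to E-E'$ and $\|\phi_i\|_q^q\to E-E'$. It follows that
\[
E-E'\leq\kappa_1(E-E')^{1+\frac1n}.
\]
As $E-E'<\La/2=\kappa_1^{-n}$, we conclude that $E=E'$. All the energy thus concentrates at $\lim\ov x_i$.
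\end{pf}


\section{Manifolds of dimension $n\leq4$ and conformally flat manifolds}\label{estimate}

We now assume that $n\leq4$ or that $g$ is locally conformally flat. All constants in this section are independent of the point $x\in M$.

\subsection{Expansion of the metric}

We attach to each $x\in M$ a metric $g_x=e^{2\alpha_x}g$, where $\alpha_x$ is smooth, depends smoothly on $x$ and vanishes at $x$. We also attach to $x$ coordinates $y$ centred at $x$, well defined up to $O(n)$.

If $n\leq4$, we work in the extension $M'$. Let $S$ be the Schouten tensor of $g$ if $n\geq3$, and $S=\frac14R_gg$ if $n=2$. We take $\alpha_x(\exp_xv)=\frac12S_x(v,v)$ near $x$, cut off at a fixed distance. Then the Ricci tensor of $g_x$ vanishes at $x$. We let $y$ be normal coordinates of $g_x$.

If $n\geq5$, we compose a conformal chart with a M\"obius transformation to get a chart $y$ with $y(x)=0$ and $|dy|^2=e^{2\alpha_x}g$, where $\alpha_x$ and $d\alpha_x$ vanish at $x$. By Liouville's theorem this chart is unique up to $O(n)$. We again cut off $\alpha_x$ at a fixed distance.

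Let $x$ be an interior point and $\chi_0\in\Si^+_x$ a unit spinor. Extend $\chi_0$ by $g_x$-parallel transport along rays to a unit section $\chi$ of $\Si^+$. In the metric $g_x$ we have
\begin{equation}\label{exp}
\begin{gathered}
dv=\big(1+P_1(y)+O(|y|^n)\big)dy,\\
\<y\cdot\chi,D\chi\>=P_2(y)+O(|y|^n),\qquad|D\chi|^2=O(|y|^n),
\end{gathered}
\end{equation}
where $P_1$ and $P_2$ are homogeneous cubic polynomials, which vanish if $n\geq5$. The first formula also holds for $x\in\pa M$.

Indeed, all this is trivial when $g_x$ is flat near $x$. If $n\leq4$, recall that the quadratic term of the volume element is $-\frac16\mathrm{Ric}_x(y,y)$, that $D\chi$ vanishes at $x$, and that its linear term is a multiple of $\mathrm{Ric}_x(y)\cdot\chi_0$. Hence $dv=(1+O(|y|^3))dy$ and $D\chi=O(|y|^2)$. Taylor's formula gives (\ref{exp}) with remainders $O(|y|^4)$.

\subsection{The estimate}

Fix $r_0>0$ so small that the above coordinates and expansions are valid for $|y|<2r_0$, and that $\frac12d(x,\cdot)\leq|y|\leq2d(x,\cdot)$ on $B(x,r_0)$. Let $\zeta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,r_0/2]$ and to $0$ on $[r_0,\infty)$. With $W_\eps$ as in (\ref{model}), we define weights on $(M,g)$ by
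\[
V_{x,\eps}=\zeta\big(d(x,\cdot)\big)\,e^{\alpha_x}W_\eps(|y|).
\]
They depend continuously on $x\in M$.

\begin{proposition}\label{test}
Put $m_\eps(x)=\mu(V_{x,\eps})/\|V_{x,\eps}\|_n$. Then $\min_Mm_\eps>\kappa_2$ for all small $\eps$, and
\[
\liminf_{\eps\to0}\ \min_{\pa M}m_\eps\geq\kappa_1 .
\]
\end{proposition}

\begin{pf}
Let $t=d(x,\pa M)$. We distinguish two ranges.

{\it Step 1: $t\geq R\eps$, with $R$ large.} Put $\delta=\eps/t\leq1/R$. We compute in the metric $g_x$, in which the weight is $\zeta W_\eps$. Since $\eps\leq C\delta$,
\begin{equation}\label{err}
\int_{|y|<2r_0}W_\eps^n|y|^ndy\leq C\eps^n|\log\eps|\leq C\delta^{n-\frac12}.
\end{equation}
Cubic polynomials integrate to zero against radial functions. So (\ref{exp}) gives
\begin{equation}\label{vol}
\|V_{x,\eps}\|_n^n\leq\La+C\delta^{n-\frac12}.
\end{equation}

Let $\chi_0$ and $\chi$ be as above, and let $h$ be the harmonic spinor of Proposition~\ref{mass}, transferred to $g_x$. It still satisfies $h(x)=\chi_0$ and $|\na h|\leq C/t$. We can thus fix $c_1>0$ such that the ball $\{|y|\leq c_1t\}$ lies in the interior of $M$, and such that $\zeta=1$ and $\<\chi,h\>\geq\frac12$ on this ball. We take $R\geq2/c_1$ and define
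\[
u=\big(U_\eps(|y|)-U_\eps(c_1t)\big)_+,\qquad a=W_\eps u,\qquad\phi=a\chi+D(u\chi),\qquad f=W_\eps^{-1/2}\phi .
\]
The two terms of $\phi$ are sections of $\Si^+$ and $\Si^-$ respectively, and $GD(u\chi)=u\chi$. Therefore
\begin{equation}\label{split}
\|f\|_2^2=A+B,\qquad Q(\phi)=2A+Q(a\chi),
\end{equation}
where
\[
A=\int W_\eps u^2\,dv,\qquad B=\int W_\eps^{-1}|D(u\chi)|^2\,dv .
\]

By (\ref{ode}), the number $I=\int_{\R^n}W_\eps U_\eps^2$ equals $\int_{\R^n}W_\eps^{-1}|\na U_\eps|^2$. It does not depend on $\eps$. We have $\int W_\eps^{-1}|\na u|^2dy\leq I$. Since $U_\eps(c_1t)\leq C\eps^{(n+1)/2}t^{-n}$ and $\int_{\R^n}W_\eps U_\eps=\omega_{n-1}\eps^{(n-1)/2}$, we also have
\[
I\geq\int W_\eps u^2dy\geq I-2U_\eps(c_1t)\int_{\R^n}W_\eps U_\eps\geq I-C\delta^n .
\]
Writing $u'$ for the derivative with respect to $r=|y|$, we get
\[
|D(u\chi)|^2=u'^2+\frac{2uu'}{r}\<y\cdot\chi,D\chi\>+u^2|D\chi|^2 .
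\]
The radial functions $W_\eps u^2$, $W_\eps^{-1}u'^2$, $W_\eps^{-1}u|u'|/r$ and $W_\eps^{-1}u^2$ are all bounded by $CW_\eps^n$. So (\ref{exp}) and (\ref{err}) yield
\begin{equation}\label{AB}
|A-I|\leq C\delta^{n-\frac12},\qquad B\leq I+C\delta^{n-\frac12}.
\end{equation}

We now use the positive mass. Since $c_1t\geq2\eps$, integration over $\{|y|\leq\eps\}$ shows that $\int a\,dv\geq c\,\eps^{(n-1)/2}$. By Proposition~\ref{mass} and conformal invariance,
\[
Q(a\chi)\geq\frac{1}{Ct^{n-1}}\Big(\int a\<\chi,h\>\,dv\Big)^2\geq c\,\delta^{n-1}.
\]
Together with (\ref{split}) and (\ref{AB}), this gives $Q(\phi)\geq(1+c\,\delta^{n-1})\|f\|_2^2$ for $R$ large, with a smaller $c>0$. The field $f$ depends linearly on $\chi_0$, and $\Si^+_x$ has real dimension $N$. Hence
\[
\mu(V_{x,\eps})\geq1+c\,\delta^{n-1}.
\]
In view of (\ref{vol}), we can fix $R$ such that $m_\eps(x)>\kappa_2$ whenever $t\geq R\eps$.

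{\it Step 2: $t\leq R\eps$.} Consider sequences $\eps_i\to0$ and $x_i\in M$ with $t_i/\eps_i\to s\in[0,R]$. Rescale by $\eps_i$ at the boundary point nearest to $x_i$. The weights converge locally uniformly to $V(y)=W_1(|y-se_n|)$, and by dominated convergence
\[
\|V_{x_i,\eps_i}\|_n^n\longrightarrow\La_s:=\int_{\R^n_+}V^n .
\]
Here $\La_s<\La$ and $\La_0=\La/2$. For $U(y)=U_1(|y-se_n|)$, formula (\ref{ode}) gives
\[
\int_{\R^n_+}\big(V^{-1}|\na U|^2-VU^2\big)=-s\int_{\pa\R^n_+}U^2\leq0 .
\]
Apply Lemma~\ref{scalar} to the normalization of $(U-\tau)_+$ and let $\tau\to0$. We obtain $\liminf\mu(V_{x_i,\eps_i})\geq1$, and so
\[
\liminf m_{\eps_i}(x_i)\geq\La_s^{-1/n}>\kappa_2 .
\]
By the compactness of $[0,R]$, this proves the first assertion in the remaining range. The case $s=0$ gives the second.
\end{pf}

We now have all the ingredients of the main theorem.

\begin{pf}[Proof of Theorem~\ref{main}]
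Suppose that there is no tame solution of energy less than $\La$, so that Proposition~\ref{compact} applies.

Let $\iota:M\to\R^k$ be a smooth embedding, and let $\mathcal T$ be an open tubular neighbourhood of $\iota(\pa M)$ of constant radius. We take $r_0$ so small that, for $x\in\pa M$, the convex hull of $\iota(B(x,r_0))$ is relatively compact in $\mathcal T$. The centre of mass
\[
b(\phi)=\int_M\iota\,|\phi|^q
\]
is a continuous map from $\cS_q/H$ to $\R^k$. We claim that there is $\eta>0$ such that
\begin{equation}\label{bary}
Q(\phi)>\kappa_1-\eta\quad\Longrightarrow\quad b(\phi)\in\mathcal T .
\end{equation}
Otherwise there are $\phi_i\in\cS_q$ with $b(\phi_i)\notin\mathcal T$ and $\liminf Q(\phi_i)\geq\kappa_1\geq\kappa_0$. This is a maximizing sequence. By Propositions~\ref{minmax}(a) and~\ref{compact}, a subsequence of $|\phi_i|^qdv(g)$ converges to a point mass on $\pa M$, which is a contradiction.

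By Proposition~\ref{test} we can choose first $\eps$ and then $\tau>0$ such that
\[
m_\eps-\tau>\kappa_2\ \text{ on }M,\qquad m_\eps-\tau>\kappa_1-\eta\ \text{ on }\pa M .
\]
Apply Lemma~\ref{lift} to the weights $V_{x,\eps}/\|V_{x,\eps}\|_n$, with $\kappa=m_\eps-\tau$, $A=\emptyset$ and any constant map $f$. By (\ref{down}) we obtain a continuous map $\gamma_0:M\to\cS_q/H$ such that $Q\circ\gamma_0>m_\eps-\tau$ and $\gamma_0(x)$ vanishes outside $B(x,r_0)$. By the choice of $r_0$, the restriction of $b\circ\gamma_0$ to $\pa M$ is homotopic to $\iota$ in $\mathcal T$.

Let $\gamma:M\to\cS_q/H$ be continuous and equal to $\gamma_0$ on $\pa M$. The fundamental class of $\pa M$, with coefficients in $\mathbb Z_2$, vanishes in $M$, whereas its image under $\iota$ does not vanish in $\mathcal T$. So $b\circ\gamma$ cannot map all of $M$ into $\mathcal T$, and (\ref{bary}) gives $\min_MQ\circ\gamma\leq\kappa_1-\eta$. The min-max value of Proposition~\ref{minmax}(b) therefore satisfies
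\[
\kappa_2<\kappa_*\leq\kappa_1-\eta<\min_{\pa M}Q\circ\gamma_0 .
\]
We get a tame sequence of energy $\kappa_*^{-n}\in(\La/2,\La)$, contradicting Proposition~\ref{compact}.
\end{pf}

\begin{remark}\label{limit}
{\rm The hypothesis of Theorem~\ref{main} is used only in (\ref{exp}). For a general metric in dimension $n\geq5$, the error terms of Step 1 have order $\eps^4$, and the mass term $\eps^{n-1}$ no longer dominates them. If $\pa M$ is disconnected, however, we may take as parameter space an arc joining two boundary components. The same proof then shows that, in every dimension, it is enough for $g$ to be locally conformally flat near this arc.}
\end{remark}


\section{The case of surfaces with boundary}\label{surfaces}

In dimension two, solutions of (\ref{eq}) describe surfaces of constant mean curvature \cite{Fr,Am}. The chiral bag condition then becomes a free boundary condition.

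\begin{theorem}
Let $(M^2,g)$ be a connected compact oriented surface with non-empty boundary. There is a branched conformal immersion $F$ of its universal cover into $\R^3$, of mean curvature one, with the following properties. The differential $dF$ descends to $M$, the induced area of $M$ is less than $4\pi$, and each boundary curve lies in a horizontal plane which the surface meets orthogonally.
\end{theorem}

\begin{pf}
Choose any spin structure, and let $\psi$ be the admissible solution of (\ref{eq}) given by Theorem~\ref{main}. It is smooth, since the equation is now $D\psi=|\psi|^2\psi$. The bundle $\Si$ has a parallel quaternionic structure $I_1,I_2,I_3$, with $I_3=i$, which commutes with Clifford multiplication. For an oriented orthonormal frame $(e_1,e_2)$, define the $\R^3$-valued objects
\[
\beta(X)=\big(\<X\cdot\psi,I_j\psi\>\big)_{1\leq j\leq3},\qquad Z=\big(\<e_1\cdot e_2\cdot\psi,I_j\psi\>\big)_{1\leq j\leq3}.
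\]
Where $\psi\neq0$, both $(I_j\psi)$ and $(e_1\cdot\psi,\,e_2\cdot\psi,\,e_1\cdot e_2\cdot\psi)$ are orthogonal bases of $\psi^\perp$, made of vectors of length $|\psi|$. So $\beta(e_1)$, $\beta(e_2)$ and $Z$ are orthogonal and have length $|\psi|^2$. Moreover,
\[
\mathrm{div}\,\beta=2\big(\<D\psi,I_j\psi\>\big)_j=0,\qquad d\beta(e_1,e_2)=2\big(\<e_1\cdot e_2\cdot D\psi,I_j\psi\>\big)_j=2|\psi|^2Z .
\]
Hence $*\beta=dF$ on the universal cover. The map $F$ is conformal, induces the metric $|\psi|^4g$, and has mean curvature one. The area bound is (\ref{bound}).

If $X$ is a unit vector tangent to $\pa M$, then $\nu\cdot\Ga=\pm iX\cdot$, and the boundary condition reads $X\cdot\psi=\mp I_3\psi$. Thus $dF(\nu)=\pm\beta(X)$ is vertical, and $dF(X)$, being orthogonal to it and of the same length, is horizontal.
\end{pf}


\end{document}
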